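\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\xz}{X^{\zeta}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ex}{\mathbb{E}_x}
\newcommand{\pim}{\pi_{\mu}}

\title[A short proof for ergodic Poisson control]{A short proof of threshold optimality in ergodic control with random intervention times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear diffusion can be pushed down, at a proportional cost, at the jump times of an independent Poisson process. A theorem of Lempa and Saarinen states that a threshold policy minimizes the long-run average cost, and identifies the threshold and the cost. We give a short proof. One explicit family of test functions yields both bounds on the cost, without resolvent calculations, smooth fit, stationary distributions or transversality estimates. We also show that the original hypotheses need a correction, and that under the original growth condition our proof covers exactly the cases in which the conclusion is true.
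\end{abstract}

\maketitle

\noindent \emph{Keywords:} Ergodic control, Linear diffusion, Poisson constraint, Threshold policy, Verification theorem

\vspace{10pt}

\noindent \textup{2020} \textit{Mathematics Subject Classification}: \textup{93E20, 49N25, 60J60}

\tableofcontents

\section{Introduction}

A stock or a population can often be adjusted only when an opportunity arises. A standard model lets the opportunities arrive as a Poisson process, and lets the state move as a linear diffusion between them. The controller pays a running cost and a price for each unit removed, and wants the average cost per unit time to be small.

When control is allowed at all times, the optimal policy typically reflects the diffusion at a barrier, see \cite{Alvarez, JZ}. Wang \cite{Wang} solved the problem with the Poisson constraint for Brownian motion with quadratic cost. Discounted problems for general diffusions are treated in \cite{Lempa, Saarinen}. The general ergodic problem is the subject of Lempa and Saarinen \cite{LS}. Their main result, \cite[Proposition 2]{LS}, says that the process should be moved to a threshold $y^*$ whenever a signal finds it above $y^*$. They solve a free boundary problem by means of the resolvent, check a variational equality, and then estimate the unbounded solution along an arbitrary controlled path. Recently Ferrari, Lempa, Rodosthenous and Saarinen \cite{FLRS} solved a two-sided version using stationary distributions, a free boundary problem and a Dynkin game. They assume smooth, mean-reverting coefficients and include a transversality condition in the definition of admissibility.

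Unbounded solutions cause the same difficulty in ergodic singular control. Liang, Liu and Zervos \cite{LLZ} overcome it by perturbing the ergodic constant, which produces test functions that are bounded on one side. Cohen, Hening and Sun \cite{CHS} use a related approximation. We take the idea of perturbation from these papers.

The contribution of this paper is a proof of the theorem of \cite{LS} in which the perturbation can be written down at once. We parametrize test functions by two non-negative functions $p$ and $q$. The inequality required at signal times then holds automatically, and the inequality required between signals involves only $p'$ and $q'$. For a trial cost $b$ we take $p$ and $q$ to be indefinite integrals based at $y^*$. If $b$ exceeds the claimed minimum $\beta$, the test function is bounded below and shows that the threshold policy costs at most $b$. If $b<\beta$, the integrals return to zero. Cutting them off there leads to a test function that is bounded above and shows that every policy costs at least $b$.

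The hypotheses of \cite{LS} cannot be adopted word for word. As printed for the state space $(0,\infty)$, they are satisfied by no model. In the version for $\mathbb{R}$, which is also asserted in \cite{LS}, there are counterexamples. We therefore work on an arbitrary interval, under a subset of those hypotheses and two explicit conditions, (E) and (G). Condition (E) is necessary and sufficient for $y^*$ to exist. Condition (G) replaces the growth condition $\pi(x)\geq C(x^\alpha-1)$ on the running cost, on which the proof in \cite{LS} relies. It follows from that condition when $\alpha\geq1$, and for every $\alpha>0$ it is necessary for the conclusion. Thus no true case of the theorem is lost.

Section 2 sets up the problem and proves two auxiliary results, and section 3 completes the proof. The remaining sections are not needed for it. Section 4 compares the hypotheses with those of \cite{LS}, section 5 gives examples and counterexamples, and section 6 concludes.

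\section{The Control Problem}

\subsection{The underlying dynamics}

Let $-\infty\leq l<r\leq\infty$, and let $\mu,\sigma$ be continuous functions on $(l,r)$ with $\sigma^2>0$. On a filtered probability space satisfying the usual conditions, the uncontrolled process is a weak solution of
\[
dX_t=\mu(X_t)dt+\sigma(X_t)dB_t,\qquad X_0=x\in(l,r).
\]
Its scale density is $S'(x)=\exp(-\int^x 2\mu/\sigma^2)$, and its speed measure $m$ has density $m'=2/(\sigma^2S')$. With $\A$ denoting the generator,
\begin{equation}\label{generator}
\A h=\tfrac12\sigma^2h''+\mu h'=\frac{1}{m'}\Big(\frac{h'}{S'}\Big)',\qquad \Big(\frac1{S'}\Big)'=\mu m'.
\end{equation}
Fix $\lambda>0$, and let $\varphi$ be the positive decreasing solution of $\A\varphi=\lambda\varphi$, see \cite[II.1]{BS}. The product rule gives the classical identity
\begin{equation}\label{product}
(\A-\lambda)(\varphi h)=\varphi\A h+\sigma^2\varphi'h'=\frac{1}{\varphi m'}\Big(\frac{\varphi^2h'}{S'}\Big)'.
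\end{equation}

\subsection{The control problem}

The signals are the jump times of a process $N$.

\begin{assumption}\label{signal}
The processes $B$ and $N$ are independent. With respect to the filtration, $B$ is a Brownian motion and $N$ is a Poisson process of rate $\lambda$.
\end{assumption}

An admissible control is a process $\zeta_t=\int_{(0,t]}\eta_s\,dN_s$, with $\eta\geq0$ predictable, such that
\[
\xz_t=x+\int_0^t\mu(\xz_s)ds+\int_0^t\sigma(\xz_s)dB_s-\zeta_t
\]
and its left limits remain in $(l,r)$, so that the cost below is defined at all times. Given a running cost $\pi$ and a price $\gamma>0$, we minimize
\[
J(x,\zeta)=\liminf_{T\to\infty}\frac1T\,\Ex[C^\zeta_T],\qquad C^\zeta_T=\int_0^T\pi(\xz_s)ds+\gamma\zeta_T.
\]
The left-continuous version of $\zeta$, used in \cite{LS}, has the same expected cost. The \emph{threshold policy} $\zeta^y$ is given by $\eta_s=(\xz_{s-}-y)^+$. Put $\pim=\pi+\gamma\mu$.

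\begin{assumption}\label{standing}
\leavevmode
\begin{enumerate}[($i$)]
\item The boundaries $l$ and $r$ are unattainable for $X$, and $S'(l+)=\infty$.
\item The cost $\pi$ is continuous and non-negative. For some $x^*\in(l,r)$, the function $\pim$ is strictly decreasing on $(l,x^*]$ and strictly increasing on $[x^*,r)$.
\item The integrals $\int_l^y(1+|\pim|)\,dm$ and $\int_y^r(1+|\pim|)\varphi\,dm$ are finite for $y\in(l,r)$.
\end{enumerate}
\end{assumption}

All of this is contained in the assumptions of \cite{LS}, see section 4. Threshold policies are admissible by ($i$): the controlled process is obtained by pasting together uncontrolled diffusions at the signal times.

\subsection{Auxiliary results}

Consider the averages of $\pim$ on the two sides of a point,
\[
I(x)=\frac{\int_l^x\pim\,dm}{m(l,x)},\qquad K(x)=\frac{\int_x^r\pim\varphi\,dm}{\int_x^r\varphi\,dm}.
\]
The optimality equation of \cite{LS} is $I(y^*)=K(y^*)$.

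\begin{proposition}\label{root}
The equation $I=K$ has at most one solution $y^*$, and $\pim(y^*)<I(y^*)$. A solution exists if and only if
\begin{equation}\tag{E}
K(x_1)<\pim(x_1)\quad\text{and}\quad I(x_2)<\pim(x_2)\quad\text{for some }x_1,x_2.
\end{equation}
Condition (E) holds, for instance, if $\pim(l+)=\pim(r-)\leq\infty$.
\end{proposition}

\begin{proof}
We have $\pim<I$ on $(l,x^*]$ and $\pim<K$ on $[x^*,r)$. Hence $\pim<\max(I,K)$ everywhere, and $\pim<I=K$ at any solution. Since
\[
I'=\frac{(\pim-I)m'}{m(l,x)},\qquad K'=\frac{(K-\pim)\varphi m'}{\int_x^r\varphi\,dm},
\]
the function $K-I$ has a positive derivative at each of its zeros, so it has at most one. Under (E) we have $K<\pim<I$ at $x_1$ and $I<\pim<K$ at $x_2$, so it has one.

Conversely, let $I(y^*)=K(y^*)=\beta$. As $\pim(y^*)<\beta$, the function $\pim$ exceeds $\beta$ somewhere on each side of $y^*$. Thus $\{\pim<\beta\}=(x_1,x_2)$ with $l<x_1<y^*<x_2<r$. Then $K(x_1)<\beta=\pim(x_1)$ and $I(x_2)<\beta=\pim(x_2)$.

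If the two limits of $\pim$ agree, they exceed $K(x^*)$ and $I(x^*)$. Any $x_1<x^*<x_2$ with $\pim(x_1)>K(x^*)$ and $\pim(x_2)>I(x^*)$ then satisfy (E).
\end{proof}

The only probabilistic step in the proof is the following form of the usual verification argument.

\begin{lemma}\label{ito}
Let $W\in C^1(l,r)$ have a second derivative that is continuous apart from finitely many jumps. Let $v$ be a locally bounded Borel function, $\zeta$ an admissible control and $b\in\mathbb{R}$. Put $g=\pi+\A W-\lambda v$ and, at signal times $s$,
\[
D_s=W(\xz_s)-W(\xz_{s-})+\gamma\Delta\zeta_s+v(\xz_{s-}).
\]
\begin{enumerate}[($i$)]
\item If $g\geq b$, $D\geq0$ and $W$ is bounded above, then $J(x,\zeta)\geq b$.
\item If $g\leq b$, $D=0$ and $W$ is bounded below, then $J(x,\zeta)\leq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
It\^o's formula applies to $W$ between signals, because $W'$ is locally absolutely continuous \cite[section 3.7]{KS}. As $\sigma^2>0$, no time is spent at the discontinuities of $W''$. Adding the jumps, we get
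\begin{equation}\label{identity}
C^\zeta_t+W(\xz_t)=W(x)+\int_0^tg(\xz_s)ds+\int_{(0,t]}D_s\,dN_s+M_t,
\end{equation}
where
\[
M_t=\int_0^t(\sigma W')(\xz_s)dB_s-\int_{(0,t]}v(\xz_{s-})(dN_s-\lambda ds).
\]
Let $\tau_n\uparrow\infty$ be the exit times of $\xz$ from relatively compact intervals $(l_n,r_n)$ increasing to $(l,r)$. The integrands in $M$ are bounded up to $\tau_n$, so $\Ex[M_{T\wedge\tau_n}]=0$. In case ($i$),
\[
\Ex[C^\zeta_{T\wedge\tau_n}]\geq b\,\Ex[T\wedge\tau_n]+W(x)-\sup W.
\]
Let $n\to\infty$ by monotone convergence, divide by $T$, and let $T\to\infty$. Case ($ii$) is the same, with the inequality reversed and $\inf W$ in place of $\sup W$.
\end{proof}

\section{The Solution}

From now on we assume (E), write $y=y^*$, and set
\begin{equation}\label{beta}
\beta=\frac{\int_l^{y^*}\pim\,dm}{m(l,y^*)}=\frac{\int_{y^*}^r\pim\varphi\,dm}{\int_{y^*}^r\varphi\,dm}.
\end{equation}

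\subsection{Test functions}

Let $p,q\geq0$ be continuous and piecewise $C^1$ on $(l,r)$, with $q=0$ on $(l,y]$. We use lemma \ref{ito} with $W=w+v$, where
\begin{equation}\label{test}
w(x)=\int_y^x(\gamma-pS')\,dz,\qquad v(x)=\varphi(x)\int_y^x\frac{qS'}{\varphi^2}\,dz.
\end{equation}
Note that $v\geq0$, and that $v=0$ on $(l,y]$. By \eqref{generator} and \eqref{product},
\begin{equation}\label{gD}
g=\pim-\frac{p'}{m'}+\frac{q'}{\varphi m'},\qquad D_s=v(\xz_s)+\int_{\xz_s}^{\xz_{s-}}pS'\,dz.
\end{equation}
Thus $D\geq0$ for every control. If $p=0$ on $[y,r)$, then $D=0$ for the threshold policy $\zeta^y$, because in that case $\xz_s=\xz_{s-}\wedge y$ at each signal.

\subsection{Sufficient conditions}

We need one condition at the upper boundary, to exclude that it pays to let the process escape:
\begin{equation}\tag{G}
\begin{gathered}
r<\infty,\quad\text{or}\quad S'(r-)=\infty,\quad\text{or}\\
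\lim_{x\uparrow r}\int_y^x(\pi-b)\,dm=\infty\ \text{ for all }b<\beta.
\end{gathered}
\end{equation}

\begin{proposition}[Verification]\label{main}
Let assumptions \ref{signal} and \ref{standing} and conditions (E) and (G) hold. Then the threshold policy at the unique solution $y^*$ of $I=K$ is optimal, and for every $x\in(l,r)$,
\[
\inf_\zeta J(x,\zeta)=J(x,\zeta^{y^*})=\beta.
\]
\end{proposition}

\begin{proof}
Recall that $\pim(y)<\beta$. For $b>\pim(y)$ put
\[
P(x)=\int_x^y(b-\pim)\,dm,\qquad Q(x)=\int_y^x(b-\pim)\varphi\,dm,
\]
on $(l,y]$ and $[y,r)$ respectively. The set $\{\pim<b\}$ is an interval containing $y$. Hence, as $x$ moves away from $y$, each of $P$ and $Q$ first increases from $0$ and then possibly decreases. By \eqref{beta}, their final values are
\[
P(l+)=(b-\beta)\,m(l,y),\qquad Q(r-)=(b-\beta)\int_y^r\varphi\,dm.
\]

\emph{Upper bound.} Let $b>\beta$. The final values are positive, so $P,Q\geq0$. Take $p=P$ and $q=Q$, extended by zero. By \eqref{gD} we have $g=b$, and $D=0$ for $\zeta^y$. Further, $w'=\gamma>0$ on $[y,r)$, and $w'=\gamma-PS'<0$ near $l$ because $S'(l+)=\infty$. Thus $W\geq w$ is bounded below, and lemma \ref{ito} gives $J(x,\zeta^y)\leq b$.

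\emph{Lower bound.} Let $\pim(y)<b<\beta$. The final values are negative, so $P$ returns to zero at some $a\in(l,y)$, and $Q$ at some $c\in(y,r)$. These zeros lie on the decreasing stretches, so $\pim>b$ outside $(a,c)$. Take
\[
p=\begin{cases}P&\text{on }[a,y],\\ \int_c^x(\pim-b)\,dm&\text{on }[c,r),\\ 0&\text{elsewhere},\end{cases}
\qquad
q=\begin{cases}Q&\text{on }[y,c],\\ 0&\text{elsewhere}.\end{cases}
\]
By \eqref{gD}, $g=b$ on $(a,r)$ and $g=\pim>b$ on $(l,a)$.

It remains to see that $W$ is bounded above. The function $v$ is bounded, since it vanishes on $(l,y]$ and is a multiple of $\varphi$ on $[c,r)$. The function $w$ is increasing on $(l,a)$. If $r<\infty$, then $w$ is bounded above near $r$ because $w'\leq\gamma$. Otherwise we use that, for $x\geq c$,
\[
\frac{w'(x)}{S'(x)}=\frac{\gamma}{S'(x)}-\int_c^x(\pim-b)\,dm=\frac{\gamma}{S'(c)}-\int_c^x(\pi-b)\,dm
\]
by \eqref{generator}. The middle expression is negative near $r$ under the second alternative in (G), and the last expression is negative near $r$ under the third. So $W$ is bounded above in all cases, and lemma \ref{ito} gives $J(x,\zeta)\geq b$ for every admissible $\zeta$.

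Letting $b\to\beta$ in the two bounds completes the proof.
\end{proof}

\section{The Original Theorem: Connecting the Assumptions}

We now check that proposition \ref{main} gives the theorem of \cite{LS} at full strength.

First, assumption \ref{standing} follows from Assumptions 2 and 3 of \cite{LS}, where monotonicity is used in the strict sense. Only the integrability requires comment. The function $\pim$ is bounded below, and $\lambda\int_y^r\varphi\,dm\leq-\varphi'(y)/S'(y)$ by \eqref{generator}. Moreover, \cite{LS} assumes that $\pim$ and the identity belong to the class $\mathcal{L}^\lambda_1$ of functions $h$ with $\Ex\int_0^\infty e^{-\lambda t}|h(X_t)|dt<\infty$. By the Green function formula \cite[II.1]{BS}, this expectation is at least a positive multiple of $\int_x^r|h|\varphi\,dm$.

It is also assumed in \cite{LS} that both boundaries are natural and that $\pi$ is minimized at $0$. Recall from \cite[II.1]{BS} that an unattainable boundary $l$, respectively $r$, is entrance if
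\[
\int_l^ym(l,z)S'(z)\,dz<\infty,\quad\text{respectively}\quad\int_y^r(S-S(y))\,dm<\infty,
\]
and is natural otherwise. On $(0,\infty)$ the two extra assumptions conflict.

\begin{lemma}\label{conflict}
Let assumption \ref{standing} hold on $(0,\infty)$, and let $\pi(0+)=\inf\pi$. Then $0$ is an entrance boundary.
\end{lemma}

\begin{proof}
For $x<x^*$ we have
\[
\gamma\mu(x)=\pim(x)-\pi(x)\leq\pim(0+)-\pi(0+)=\gamma\mu(0+).
\]
Since $\int_0^x\mu\,dm=1/S'(x)>0$, it follows that $\mu(0+)\in(0,\infty]$. The same identity now shows that $m(0,x)S'(x)$ is bounded near $0$.
\end{proof}

So the statement printed for $(0,\infty)$ holds vacuously. (The Verhulst--Pearl illustration in \cite{LS} is computed with $\pi-\mu$ in place of $\pi+\mu$.) The content of the theorem lies in the variants given in \cite{LS}, namely an entrance lower boundary (Remark 1) and other state spaces (sections 2.1 and 5.2). Assumption \ref{standing} includes these, and also the variant in which the location of the minimum of $\pi$ is left free.

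Condition (E) says that the functions $L$ and $H$ of \cite{LS} both take negative values. By proposition \ref{root}, the theorem fails without it, and section 5.1 shows that it does not follow from the other hypotheses. It remains to compare (G) with the growth condition of \cite[Lemma 3]{LS}.

\begin{proposition}\label{sharp}
Let assumptions \ref{signal} and \ref{standing} and condition (E) hold. Suppose that $r=\infty$ and that the limit $\pi(\infty)\in[0,\infty]$ exists.
\begin{enumerate}[($i$)]
\item If $\infty$ is natural and $\pi(x)\geq C(x-1)$ for some $C>0$ and all large $x$, then (G) holds.
\item If (G) fails, then $J(x,\zeta)<\beta$ for some admissible $\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (G) fails. Then $\int_y^x(\pi-b_0)\,dm$ does not tend to infinity for some $b_0<\beta$. Considering the cases $\pi(\infty)>b_0$ and $\pi(\infty)\leq b_0$ separately, we get
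\begin{equation}\label{tail}
\int_y^\infty(\pi-b)^+dm<\infty\qquad\text{for all }b>b_0.
\end{equation}
The derivative of $\gamma/S'(x)+\int_y^x(\pi-\beta)^+dm$ is at least $(\pim-\beta)m'$, which is positive for large $x$. Hence $1/S'$ has a limit in $[0,\infty]$. As (G) fails, the limit is not zero, so $S'$ is bounded on $[y,\infty)$.

($i$) Under the growth condition, $S-S(y)$ is now bounded by a multiple of $(\pi-\beta)^+$ near infinity. By \eqref{tail}, the boundary $\infty$ is entrance, which is a contradiction.

($ii$) For $c>y$, let $\zeta$ move the process to $y$ exactly when a signal finds it in $(y,c]$. For $b\in(b_0,\beta]$, let $W_b$ be the $C^1$ solution of the linear equation
\[
\pi+\A W_b-\lambda v_b=b,\qquad v_b(x)=\big(W_b(x)-\gamma(x-y)\big)\mathbf{1}_{(y,c]}(x),
\]
with $W_b(y)=0$ and $W_b'(y)=\gamma-2(\beta-b)m(l,y)S'(y)$. In lemma \ref{ito} we then have $g=b$ and $D=0$. It suffices to choose $c$ and $b<\beta$ so that $W_b$ is bounded below.

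On $(l,y]$ we have $W_b'=\gamma-pS'$ with $p=P+2(\beta-b)m(l,y)$. For $b<\beta$ this gives $p(l+)>0$, so $W_b'<0$ near $l$. For $x\geq c$,
\begin{equation}\label{slope}
\frac{W_b'(x)}{S'(x)}\geq\frac{W_b'(c)}{S'(c)}-\int_c^\infty(\pi-b)^+dm.
\end{equation}
When $b=\beta$, we have $W_\beta(x)=\gamma(x-y)+v(x)$ on $[y,c]$, where $v$ is given by \eqref{test} with $q=Q\geq0$ and does not depend on $c$. As $v\geq0$, there are arbitrarily large $c$ with $v'(c)\geq-\gamma/2$. Since $S'$ is bounded, the right side of \eqref{slope} is positive for a large such $c$. By continuity it remains positive for some $b<\beta$, and this $W_b$ is bounded below.
\end{proof}

Consequently, under the hypotheses of \cite{LS} in any of the above variants, together with the growth condition $\pi(x)\geq C(x^\alpha-1)$, \emph{the conclusion of \cite[Proposition 2]{LS} is true if and only if} (E) \emph{and} (G) \emph{hold}. For $\alpha\geq1$, it is true as soon as the optimality equation has a solution.

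\begin{remark}
It is noted in \cite{LS} that growth of $\pi$ can be replaced by a transversality condition on the potential function $W_*$. Up to an additive constant, $W_*$ is our test function with $b=\beta$, $p=P$ and $q=Q$. Since $J$ is a lower limit, the condition should read $\limsup_{T}\Ex[W_*(\xz_T)]/T\leq0$. Our test functions also give this version, without (G), when $r=\infty$ is natural and the identity belongs to $\mathcal{L}^\lambda_1$.

Indeed, let $\psi$ be the positive increasing solution of $\A\psi=\lambda\psi$. As $\infty$ is natural, $e^{-\lambda t}\psi(X_t)$ is a martingale \cite{UZ}. Hence $\psi\notin\mathcal{L}^\lambda_1$, and in lemma \ref{ito} we can choose $r_n$ with $r_n/\psi(r_n)\to0$. Since all jumps are downward, $e^{-\lambda t}\psi(\xz_t)$ is a supermartingale. So the event $F_n$ that $\xz$ reaches $r_n$ by time $T$ has probability at most $e^{\lambda T}\psi(x)/\psi(r_n)$. The function $W$ of the lower bound satisfies $W(z)-k\leq\gamma(z-y)\leq W_*(z)$ for a constant $k$. Therefore
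\[
W(\xz_{T\wedge\tau_n})\leq k'+W_*(\xz_T)\mathbf{1}_{\{\tau_n>T\}}+\gamma r_n\mathbf{1}_{F_n},
\]
with $k'$ independent of $n$ and $T$. Inserting this in \eqref{identity} and letting $n\to\infty$ gives $\Ex[C^\zeta_T]+\Ex[W_*(\xz_T)]\geq bT+W(x)-k'$. Thus $J(x,\zeta)\geq\beta$ for every control that satisfies the transversality condition.
\end{remark}

\section{Illustrations}

In all the examples the state space is $\mathbb{R}$, both boundaries are natural, and Assumptions 1--3 of \cite{LS} hold in the form described in section 5.2 of that paper.

\subsection{Ornstein--Uhlenbeck process}

Let $\mu(x)=-\kappa x$ with $\kappa>0$, and $\sigma=1$. Then $S'(x)=e^{\kappa x^2}$, so (G) holds for any cost. For the cost $\pi(x)=|x|$ of \cite{LS} and $\gamma\kappa<1$, the function $\pim(x)=|x|-\gamma\kappa x$ tends to infinity at both ends. Hence (E) holds and proposition \ref{main} applies.

Now take $\kappa=\gamma=1$, with $\pi(x)=3|x|$ for $x<0$ and $\pi(x)=x+x/(1+x)$ for $x\geq0$. Then $\pim$ equals $4|x|$ and $x/(1+x)$ on the two half-lines. We have $I>\pim$ on $(-\infty,0]$ by monotonicity, and for $x>0$,
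\[
I(x)\geq\frac{\int_{-\infty}^04|z|e^{-z^2}dz}{\int_{\mathbb{R}}e^{-z^2}dz}>1>\pim(x).
\]
So (E) fails and the optimality equation has no solution, although $\pi$ grows linearly.

\subsection{Brownian motion with drift}

Let $\mu=\sigma=\gamma=1$ and $\pi(x)=x^2/(1+x^2)$. The function $\pim=1+\pi$ has equal limits, so (E) holds, and $\beta>1$. Doing nothing costs at most $1$. Some condition at the upper boundary is therefore indispensable.

\subsection{A cost with sublinear growth}

Let $\mu(x)=\max(-x,0)$, $\sigma^2(x)=1+(x^+)^2$, $\gamma=1$ and $\pi(x)=\sqrt{|x|}$. Since $\A\sqrt{1+x^2}\leq1/2$, functions of linear growth belong to $\mathcal{L}^\lambda_1$. The function $\pim$ tends to infinity at both ends, so (E) holds. On $(0,\infty)$ we have $S'=1$ and $m'(x)=2/(1+x^2)$, so (G) fails. By proposition \ref{sharp}, the minimum average cost is smaller than $\beta$, although the growth condition holds with $\alpha=1/2$. The proof of \cite[Lemma 3]{LS} uses the inequality $\Ex[X_t^\alpha]\geq(\Ex[X_t])^\alpha$, which requires $\alpha\geq1$.

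\section{Conclusions}

The optimal threshold is the point at which two averages of $\pim$ agree, and their common value $\beta$ is the minimum average cost. The proof rests on the fact that the final values of the integrals $P$ and $Q$ change sign together as the trial cost passes through $\beta$. Above $\beta$ these integrals bound the cost of the threshold policy, and below $\beta$ they bound the cost of all policies. We have shown that (G) is necessary when $\pi$ has a limit at infinity, which includes every cost satisfying the growth condition of \cite{LS}. For costs that oscillate at infinity we claim only that it is sufficient.

\end{document}
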